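\documentclass[pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Microwave-activated two-qubit gates at first order in the coupling
for fixed-frequency transmon qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Driving only the coupler of a fixed-frequency transmon circuit gives a controlled-Z (CZ) gate with simple control and little static ZZ coupling. In existing schemes, however, the gate rate is second order in the qubit-coupler coupling $g$. We propose a scheme whose rate is first order. The two qubits are resonant with the 1--2 and 2--3 transitions of the coupler, and its 0--1 transition is driven by a flat pulse that changes sign halfway. A closed-form solution gives a CZ gate in time $\pi/g$, while the static ZZ coupling remains of fourth order. We derive the error of the multilevel circuit as an expansion in $\eta=g/|\alpha_c|$, where $\alpha_c$ is the coupler anharmonicity. Its two channels contribute $0.128\eta^2$ and at most $212\eta^4$ at leading order. For $\alpha_c/2\pi=-300$ MHz this amounts to $4\times10^{-4}$ at 50 ns, excluding decoherence, with a ZZ coupling of 1.7 kHz. We also prove a sharp speed limit for dispersively coupled two-level couplers, which is 103 ns for the 150-ns device of Jiang \emph{et al.} The price of the new scheme is two resonance conditions on the device.
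\end{abstract}

\maketitle

\section{Introduction}

The size of the computations that a quantum processor can run is limited largely by its two-qubit gates \cite{Preskill}. In superconducting circuits these gates must be fast compared with decoherence, and the interaction behind them must vanish when the qubits idle. Both requirements become harder to meet as qubits and control lines are added.

One family of gates tunes a qubit or a coupler with magnetic flux \cite{Yan,Negirneac}. These gates are fast, but they need flux lines and are exposed to flux noise. A second family keeps all transmons \cite{Koch} at fixed frequencies and activates the interaction with microwaves \cite{ChowCR,ChowMAP,Paik,Krinner}. When the qubits themselves are driven, speed calls for a large qubit-qubit coupling and hence a large static ZZ interaction. For example, the 40-ns cross-resonance gate simulated in Ref.~\cite{Huang} drives both qubits and cancels a 5.7-MHz ZZ coupling with a permanently driven resonator.

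Driving only a fixed-frequency coupler eases this conflict, for transmon \cite{Shirai23} as well as fluxonium qubits \cite{Simakov}. Jiang \emph{et al.} \cite{Jiang} used the dispersive shifts of the coupler's 0--1 transition and found numerically a CZ fidelity of 0.9991 at 150 ns, with a ZZ coupling of 12.6 kHz. Shirai \emph{et al.} \cite{Shirai26} used the dispersive shift of a sideband and measured 0.997 at 140 ns. The shortest coupler-only CZ gate between transmons that we know of is that of Glezer Moshe \emph{et al.} \cite{Moshe}. It reaches 0.999 at 68 ns in simulation, on a device with a ZZ coupling of 1.6 MHz. These transmon schemes have two limitations: (1) the gate rate is second order in the qubit-coupler couplings, so a short gate needs strong hybridization; (2) the fastest pulses come from numerical searches, which do not reveal how much room for improvement is left.

In this work, we address both points. We place each qubit in resonance with a different higher transition of the coupler. The resonances are inactive while the coupler is in its ground state, and they act at the full exchange rate once it is excited. We obtain a closed-form pulse with gate time $t_g=\pi/g$ and derive its error in the multilevel model used in Ref.~\cite{Jiang}. We then determine the speed limit of the dispersive mechanism and show that the new gate is not subject to it. All results are analytic; no simulation or experiment was performed.

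The scheme builds on several earlier ideas. Aligning higher transmon levels underlies the microwave-activated phase gate \cite{ChowMAP}. The second and third excited levels of the coupler are used off resonance in Ref.~\cite{Shirai26}, which is the closest precursor. Two-segment CZ pulses with a sign or phase jump appear in Refs.~\cite{Negirneac,Levine}, and time-reflection symmetry is a standard tool for composite pulses \cite{Levitt}. To our knowledge, the doubly resonant architecture, its solution and the lower bound of Sec.~IV are new.

Section II describes the circuit and the pulse and states the main result. Section III solves the gate dynamics. Section IV discusses speed limits, earlier gates and parameter tolerances, and Sec.~V concludes. Appendices A and B derive the gate error, Appendix C proves the dispersive speed limit, and Appendix D treats parameter mismatch.

\section{Physical Model}

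\subsection{ZZ coupling}

Two transmon qubits $Q_{1,2}$ are coupled to a transmon coupler $Q_c$. With $\hbar=1$ and in the rotating-wave approximation,
\begin{equation}
H_s=\sum_{l=1,c,2}\Big(\omega_l a_l^\dagger a_l+\frac{\alpha_l}{2}a_l^\dagger a_l^\dagger a_la_l\Big)
+\sum_{l=1,2}g_{lc}\big(a_l^\dagger a_c+a_la_c^\dagger\big).
\end{equation}
We keep any fixed number $L\ge6$ of levels per transmon and label states as $|Q_1Q_cQ_2\rangle$. The computational states are the eigenstates of $H_s$ connected to $|m0n\rangle$, with $m,n\in\{0,1\}$. Write $\alpha=-\alpha_c>0$, $g=g_{1c}$ and $\eta=g/\alpha$. We choose
\begin{equation}
\omega_1\simeq\omega_c-\alpha,\qquad \omega_2\simeq\omega_c-2\alpha,\qquad
\alpha_1=\alpha_2=-\tfrac23\alpha .
\label{alloc}
\end{equation}
Then $|110\rangle\leftrightarrow|020\rangle$ is resonant with coupling $\sqrt2g_{1c}$, and $|021\rangle\leftrightarrow|030\rangle$ is resonant with coupling $\sqrt3g_{2c}$. The choice $\alpha_1\ne\alpha_c$ keeps $|101\rangle$ away from $|200\rangle$. Table~\ref{params} gives an example.

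Neither resonance involves a computational state. The static ZZ coupling therefore follows from the usual fourth-order formula \cite{Zhao,Jiang},
\begin{equation}
\zeta=2g_{1c}^2g_{2c}^2\left[\frac{1}{\Delta_1^2(\Delta_{12}-\alpha_2)}-\frac{1}{\Delta_2^2(\Delta_{12}+\alpha_1)}
+\frac{(\Delta_1^{-1}+\Delta_2^{-1})^2}{\Delta_1+\Delta_2-\alpha_c}\right]
=-\frac{51}{20}\frac{g_{1c}^2g_{2c}^2}{\alpha^3},
\label{zz}
\end{equation}
where $\Delta_l=\omega_l-\omega_c$ and $\Delta_{12}=\omega_1-\omega_2$. For Table~\ref{params}, $\zeta/2\pi=-1.7$ kHz. No cancellation path is needed.

\begin{table}[h]
\caption{Parameters for a 50-ns gate, from Eqs.~(\ref{lead}) and (\ref{first}). The drive has $\omega_d/2\pi=6.4998$ GHz, $\Omega_0/2\pi=28.3$ MHz and $\Omega_x/2\pi=2.36$ MHz.}
\label{params}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & Bare frequency (GHz) & Anharmonicity (MHz) & Coupling to $Q_c$ (MHz)\\ \hline
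$Q_1$ & 6.1980 & $-200$ & 10.00\\
$Q_c$ & 6.5000 & $-300$ & \\
$Q_2$ & 5.9010 & $-200$ & 13.44
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{CZ gate scheme}

A single tone at $\omega_d\simeq\omega_c$ is applied to the coupler for $0\le t\le t_g=2\tau$. In the frame rotating at $\omega_d$,
\begin{equation}
H(t)=H_s-\omega_d\sum_l a_l^\dagger a_l+\frac{\Omega_x}{2}(a_c^\dagger+a_c)+\frac{i\Omega_y(t)}{2}(a_c^\dagger-a_c).
\end{equation}
The quadrature $\Omega_x$ is a small constant. The main quadrature is
\begin{equation}
\Omega_y(t)=\Omega_0\times
\begin{cases}
1,& t<\tau-\pi/\alpha,\\
\alpha(\tau-t)/\pi,& |t-\tau|\le\pi/\alpha,\\
-1,& t>\tau+\pi/\alpha .
\end{cases}
\label{pulse}
\end{equation}
The sign change takes one period $2\pi/\alpha$, or 3.3 ns in our example. Its spectrum thus vanishes at all the unwanted transitions of the coupler.

This pulse satisfies $H(t_g-t)=H(t)^T$. If $W$ is the propagator of the first half, the full propagator is therefore exactly $U=W^TW$. Let $\psi_{mn}$ be the state at $t=\tau$ for input $mn$, written in any real orthonormal basis. Since the computational states are real, their return amplitudes are
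\begin{equation}
U_{mn}=\sum_j(\psi_{mn})_j^2 .
\label{mirror}
\end{equation}

We use the average gate fidelity \cite{Pedersen}
\begin{equation}
F=\frac{\mathrm{Tr}(U_c^\dagger U_c)+|\mathrm{Tr}(U_{\rm ideal}^\dagger U_c)|^2}{20},
\end{equation}
where $U_c$ is the computational block of $U$. The target is $U_{\rm ideal}=\mathrm{diag}(e^{i\theta_{mn}})$ with $\theta_{11}-\theta_{10}-\theta_{01}+\theta_{00}=\pi$, which is a CZ gate up to virtual Z rotations \cite{McKay}. Define the error vectors $\mathbf e_{mn}=\mathrm{Im}(e^{-i\theta_{mn}/2}\psi_{mn})$. Equation~(\ref{mirror}) gives $\mathrm{Re}(e^{-i\theta_{mn}}U_{mn})=1-2\|\mathbf e_{mn}\|^2$. The Cauchy-Schwarz inequality gives $F\ge|\mathrm{Tr}(U_{\rm ideal}^\dagger U_c)|^2/16$. Together they yield
\begin{equation}
1-F\le\sum_{mn}\|\mathbf e_{mn}\|^2 .
\label{Fbound}
\end{equation}
This bound is exact and covers both leakage and phase errors.

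Our main result is the following. For all sufficiently small $\eta$ there are parameters with
\begin{equation}
t_g=\frac{\pi}{g},\qquad \Omega_0=2\sqrt2\,g,\qquad g_{2c}=\sqrt{\tfrac23}\,(\sqrt7-1)\,g,
\label{lead}
\end{equation}
up to relative corrections $O(\eta^2)$, and
\begin{equation}
(\omega_c-\omega_d,\ \ \omega_1-\omega_d+\alpha,\ \ \omega_2-\omega_d+2\alpha,\ \ \Omega_x)
=(0.607,\,-5.348,\,3.513,\,7.069)\,\frac{g^2}{\alpha},
\label{first}
\end{equation}
up to relative corrections $O(\eta)$, for which
\begin{equation}
1-F\le\mathcal E_{\rm in}+\mathcal E_{\rm out},\qquad
\mathcal E_{\rm in}=0.128\,\eta^2[1+O(\eta)],\qquad
\mathcal E_{\rm out}\le212\,\eta^4[1+O(\eta)].
\label{main}
\end{equation}
Here $\mathcal E_{\rm in}$ comes from the resonantly coupled states and $\mathcal E_{\rm out}$ from all other states. The decimals are rounded values of closed-form constants. The small corrections to Eqs.~(\ref{lead}) and (\ref{first}) are fixed by the calibration conditions of Appendix A. Without them, the bound is still $0.128\eta^2+O(\eta^3)$.

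\section{System dynamics during CZ gate}

We now measure frequencies in units of $\sqrt2g$ and set
\begin{equation}
w=\Omega_y/2,\qquad b=\sqrt3g_{2c},\qquad \epsilon=\sqrt2\eta=1/\alpha .
\end{equation}
As $\epsilon\to0$ the ramp becomes instantaneous and only resonant couplings survive. Each input then evolves within a short chain of states:
\begin{equation}
\begin{aligned}
00:&\quad |000\rangle,\ |010\rangle, &\qquad 10:&\quad |100\rangle,\ |110\rangle,\ |020\rangle,\\
01:&\quad |001\rangle,\ |011\rangle, &\qquad 11:&\quad |101\rangle,\ |111\rangle,\ |021\rangle,\ |030\rangle .
\end{aligned}
\end{equation}
Write the amplitudes along a chain as $(x_1,x_2,-ix_3,-x_4)$, omitting absent sites. The Schr\"odinger equation becomes a real system $\dot x=Mx$,
\begin{equation}
\dot x_1=-wx_2,\qquad \dot x_2=wx_1-x_3,\qquad \dot x_3=x_2-bx_4,\qquad \dot x_4=bx_3 .
\label{chain}
\end{equation}
Because $x$ is a real unit vector, Eq.~(\ref{mirror}) reduces to
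\begin{equation}
U_{mn}=1-2x_3(\tau)^2 .
\end{equation}
The gate thus depends on a single number per input, the population of the coupler's level $|2\rangle$ at the midpoint.

For inputs $00$ and $01$ there is no third site. The second half of the pulse undoes the first, and $U_{00}=U_{01}=1$.

For input $10$, with $\lambda=\sqrt{1+w^2}$,
\begin{equation}
x_1=\frac{1+w^2\cos\lambda t}{\lambda^2},\qquad x_2=\frac w\lambda\sin\lambda t,\qquad
x_3=\frac{w}{\lambda^2}(1-\cos\lambda t).
\label{three}
\end{equation}
The choice $w=1$, $\tau=\pi/\sqrt2$ transfers the whole population to $|020\rangle$, so $U_{10}=-1$.

For input $11$, the eigenvalues of $M$ are $\pm i\lambda_\pm$, and
\begin{equation}
x_3=w\,\frac{\cos\lambda_-t-\cos\lambda_+t}{\lambda_+^2-\lambda_-^2},\qquad
(\lambda_+\pm\lambda_-)^2=(b\pm w)^2+1 .
\label{four}
\end{equation}
The choice $b=\sqrt7-1$ gives $(\lambda_++\lambda_-)\tau=2\pi$. Hence $x_3(\tau)=0$ and $U_{11}=1$.

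In this limit the gate is exactly $\mathrm{diag}(1,1,-1,1)$, a CZ gate followed by a Z rotation of $Q_1$, and there is no leakage. Restoring units gives Eq.~(\ref{lead}).

At finite $\epsilon$, the off-resonant couplings shift the chain levels at first order in $\epsilon$. Appendix A shows that the offsets (\ref{first}) cancel all the resulting errors except one. The exception is the dispersive shift of the coupler by $Q_2$, which separates chains $00$ and $01$ and produces $\mathcal E_{\rm in}$. Outside the chains, the ramp cancels the first-order error amplitude. The second-order amplitude is computed in Appendix B and gives $\mathcal E_{\rm out}$.

\section{Discussions}

We first ask whether a better pulse could reach the same speed with the mechanism of Ref.~\cite{Jiang}. In the dispersive regime, with two coupler levels and negligible static ZZ coupling, that mechanism is described by
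\begin{equation}
H_{\rm disp}=(\chi_1n_1+\chi_2n_2)\,|1\rangle\langle1|_c+H_c(t),
\label{disp}
\end{equation}
where $n_l$ are the qubit occupations and $H_c(t)$ acts on the coupler alone. Appendix C proves that, for every $H_c(t)$ and every choice of single-qubit phases, an exact CZ gate requires
\begin{equation}
t_g\ge\frac{\sqrt3\,\pi}{\sqrt{|\chi_1\chi_2|}} .
\label{limit}
\end{equation}
For $|\chi_1|=|\chi_2|$ the bound is attained by the geodesic sequence of Khaneja, Glaser and Brockett \cite{KGB}. They derived it as an extremal for a three-spin propagator with equal couplings. Equation~(\ref{limit}) also covers unequal couplings, and protocols that only need to work when the coupler starts in $|0\rangle$. Unlike the bound of Ref.~\cite{Baran}, it does not assume an off-resonant drive.

The device of Ref.~\cite{Jiang} has couplings of 80 MHz, detunings $\Delta/2\pi=\pm1$ GHz and anharmonicities of $-300$ MHz. To second order, $|\chi_{1,2}|=4g^2\alpha/(\Delta^2-\alpha^2)=2\pi\times8.44$ MHz. Equation~(\ref{limit}) then gives $t_g\ge103$ ns, whatever the drive amplitude. If its hybridization $g/\Delta=0.08$ were lowered to the value $1/30$ of Table~\ref{params}, the limit would rise to 590 ns. At fixed frequencies, the dispersive gate time grows as $g^{-2}\propto|\zeta|^{-1/2}$, whereas ours grows as $g^{-1}\propto|\zeta|^{-1/4}$.

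At fixed $L$, no coupler drive can improve on the scaling $g^{-1}$. Indeed, if the coupling $V_1$ of $Q_1$ is removed, the return amplitudes obey $U_{00}U_{11}=U_{01}U_{10}$, whereas a CZ gate needs the opposite sign. Turning on $V_1$ must therefore move at least one of the four final state vectors through an angle $\pi/4-O(\eta)$. This angle grows at a rate of at most $\|V_1\|\le2(L-1)g$.

\begin{table}[h]
\caption{Coupler-only CZ gates between transmons. The lower rows evaluate Eqs.~(\ref{zz}) and (\ref{lead}) and the leading terms of Eq.~(\ref{main}) for $\alpha/2\pi=300$ MHz. Only the measured entry includes decoherence.}
\label{results}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Scheme & $t_g$ (ns) & $1-F$ & $|\zeta|/2\pi$ (kHz) & $\Omega_0/2\pi$ (MHz)\\ \hline
Ref.~\cite{Jiang}, simulated & 150 & $9\times10^{-4}$ & 12.6 & 10.9\\
Ref.~\cite{Shirai26}, measured & 140 & $3\times10^{-3}$ & 6.4 & \\
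Ref.~\cite{Moshe}, simulated & 68 & $1\times10^{-3}$ & 1570 & \\ \hline
$\eta=1/90$ & 150 & $1.9\times10^{-5}$ & 0.02 & 9.4\\
$\eta=1/60$ & 100 & $5.2\times10^{-5}$ & 0.11 & 14.1\\
$\eta=1/40$ & 67 & $1.6\times10^{-4}$ & 0.54 & 21.2\\
$\eta=1/30$ & 50 & $4.0\times10^{-4}$ & 1.7 & 28.3
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{results} compares the scheme with earlier gates. At the gate time of Ref.~\cite{Jiang}, the error is more than 40 times smaller and the ZZ coupling about 600 times smaller, with a weaker drive. At 50 ns, the gate is shorter than all three earlier ones and has a smaller ZZ coupling than any of them. Our entries are leading terms of an expansion in $\eta$. We have not bounded the constants in the remainders, so these entries are not certified bounds at the listed $\eta$. The 50-ns entry lies a factor of 2.5 below $10^{-3}$.

The main cost is frequency targeting. With the pulse held fixed, an error $\delta$ in a qubit frequency adds an infidelity of order $(\delta/g)^2$. The device of Table~\ref{params} then needs an accuracy of about 1 MHz or better, which is demanding even with junction trimming \cite{Hertzberg}. Exact targeting is not required, however. Appendix D shows that there is a constant $c>0$ such that any errors up to $cg$ in $\omega_1$, $\omega_2$ and $g_{2c}$ can be compensated by reshaping the pulse, at the same gate time and with $1-F=O(\eta^2)$. We have not computed $c$.

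Finally, our model omits decoherence, counter-rotating terms and spectator qubits. The coupler holds about one excitation during the gate, so its relaxation adds an error of order $t_g/T_1$, which is $5\times10^{-4}$ for $t_g=50$ ns and $T_1=100\ \mu$s. Its ratio $E_J/E_C$ must also be large enough for the charge dispersion of level $|3\rangle$ to be small compared with $g$.

\section{Conclusion}

We have given a coupler-driven CZ gate for fixed-frequency transmons whose rate is first order in the qubit-coupler coupling, while its static ZZ coupling is fourth order. Two resonances with the higher levels of the coupler and one sign change of the drive yield the gate in closed form, in time $\pi/g$. The leading terms of its error amount to $4\times10^{-4}$ at 50 ns. We have also shown that, in the dispersive two-level model, no pulse gives an exact gate below 103 ns on the device of Ref.~\cite{Jiang}. A numerical test at finite $\eta$, a value for the tolerance $c$ and a frequency allocation for lattices are left for future work.

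\appendix

\section{Perturbational analysis within the chains}

In the units of Sec.~III,
\begin{equation}
H=\epsilon^{-1}H_0+V+iw(t)R+\epsilon\Big(\xi X+\sum_l\delta_la_l^\dagger a_l\Big).
\end{equation}
Here $V$ is the exchange coupling, $R=a_c^\dagger-a_c$, $X=a_c^\dagger+a_c$ and $\epsilon\xi=\Omega_x/2$. The quantities $\epsilon\delta_c,\epsilon\delta_1,\epsilon\delta_2$ are the three frequency offsets in Eq.~(\ref{first}). The squared couplings are $g_{1c}^2=1/2$ and $g_{2c}^2=\gamma=b^2/3=0.90283$. The levels of $H_0$ are sums of
\begin{equation}
Q_1:\ 0,-1,-\tfrac83,\dots;\qquad Q_c:\ 0,0,-1,-3,-6,\dots;\qquad Q_2:\ 0,-2,-\tfrac{14}3,\dots
\end{equation}
Chains $00,10,01,11$ lie in the eigenspaces $0,-1,-2,-3$, respectively. The only other state in these eigenspaces is $|120\rangle$, at $-2$. It couples to chain $01$ at order $\epsilon^2$ and is treated in Appendix B.

We use the dressed basis given by the Schrieffer-Wolff transformation \cite{Bravyi} that removes the off-resonant part of $V$. This transformation is real and conserves the excitation number, so the first site of each chain is an exact computational state.

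On the flat part of the pulse, eliminating all off-resonant couplings adds $\epsilon K+O(\epsilon^2)$ to each chain Hamiltonian. The second-order level shifts, in units of $\epsilon$, are as follows, where $k$ is the coupler level:
\begin{equation}
\begin{aligned}
\text{drive},\ k=0,1,2,3:&\quad 0,\ 2,\ -\tfrac12,\ -\tfrac16;\\
Q_1,\ (m,k)=(0,1),(0,2),(0,3),(1,0),(1,1):&\quad \tfrac12,\ 0,\ -\tfrac32,\ -\tfrac12,\ \tfrac35;\\
Q_2,\ (n,k)=(0,1),(0,2),(0,3),(1,0),(1,1),(1,2):&\quad
\tfrac\gamma2,\ 2\gamma,\ 0,\ -\tfrac\gamma2,\ -\tfrac{5\gamma}4,\ \tfrac{12\gamma}5 .
\end{aligned}
\end{equation}
The energies of the first sites are additive in $m$ and $n$ and do not affect the conditional phase. After subtracting them, the diagonal of $K$ is
\begin{equation}
00:(0,d),\qquad 01:(0,d+\chi),\qquad 10:(0,d+\tfrac35,e),\qquad 11:(0,d',e',h),
\end{equation}
with $\chi=-5\gamma/4$, $d'=d+\chi+3/5$, $e'=e+9\gamma/10$ and
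\begin{equation}
d=\delta_c+\tfrac52+\tfrac\gamma2,\qquad e=2\delta_c-\delta_1+2\gamma,\qquad
h=3\delta_c-\delta_1-\delta_2-\tfrac76+\tfrac\gamma2 .
\label{deh}
\end{equation}
In the variables $x_j$, $K$ is real and symmetric. Its off-diagonal elements are $K_{12}=\xi$, $K_{13}=1$ from the path $|10n\rangle\to|01n\rangle\to|02n\rangle$, and $K_{24}=b$ from $|111\rangle\to|120\rangle\to|030\rangle$.

The equation of motion is $\dot x=(M-i\epsilon K)x$. The midpoint state is therefore $x(\tau)-i\epsilon\rho+O(\epsilon^2)$, where from now on $x(t)$ is the solution of Eq.~(\ref{chain}) and
\begin{equation}
\rho=\int_0^\tau e^{M(\tau-t)}Kx(t)\,dt
\end{equation}
is real. The half ramp lasts $\pi\epsilon$. To first order, its only effect within a chain is a real rotation of $(x_1,x_2)$ by $-\pi\epsilon/2$. This changes $\mathbf e_{mn}$ only at order $\epsilon^2$: in chain $10$ both components vanish at zeroth order, and in the other chains their real parts do not enter $\mathbf e_{mn}$.

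Take $\theta_{mn}=-2\epsilon p_{mn}$, with an extra $-\pi$ for input $10$, and require
\begin{equation}
p_{11}-p_{10}=p_{01}-p_{00}.
\label{phase}
\end{equation}
The first-order error vector then has the components of $\epsilon[p_{mn}x(\tau)-\rho]$ on sites $1,2$ for chains $00$ and $01$, on site $3$ for chain $10$, and on sites $1,2,4$ for chain $11$. Its remaining components are $x_1(\tau)$ and $x_2(\tau)$ in chain $10$ and $x_3(\tau)$ in chain $11$, up to signs. These vanish by Sec.~III.

\emph{Chains 00 and 01.} Here $x=(\cos t,\sin t)$. For chain $00$, the components of $\rho$ along and perpendicular to $x(\tau)$ are
\begin{equation}
\rho_\parallel=\tfrac d2(\tau-\sin\tau\cos\tau)+\xi\sin^2\tau,\qquad
\rho_\perp=\tfrac d2\sin^2\tau+\xi\sin\tau\cos\tau .
\end{equation}
For chain $01$, replace $d$ by $d+\chi$. We set $p=\rho_\parallel$ in each chain and make the two values of $\rho_\perp$ opposite:
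\begin{equation}
\xi=-\tfrac12(d+\tfrac\chi2)\tan\tau=0.6568\,(d+\tfrac\chi2).
\label{c1}
\end{equation}
This leaves $|\rho_\perp|=|\chi|\sin^2\tau/4=0.1786$ in each chain.

\emph{Chain 10.} By Eq.~(\ref{three}), the time averages of $x_2^2$, $x_3^2$ and $x_1x_3$ are $1/4$, $3/8$ and $1/8$, and $2\int x_1x_2\,dt=1$. Hence we set
\begin{equation}
p_{10}=\rho_3=\int_0^\tau x^TKx\,dt=\tau\big[\tfrac14(d+\tfrac35)+\tfrac38e+\tfrac14\big]+\xi .
\end{equation}

\emph{Chain 11.} The eigenfrequencies are $\lambda_-=0.81903$ and $\lambda_+=2.00940$. Define acute angles by $\tan2\mu=2/b^2$ and $\tan2\beta=2b/(b^2-2)$. On sites $(1,3)$ let $o_-=(\cos\mu,\sin\mu)$ and $o_+=(\sin\mu,-\cos\mu)$. On sites $(2,4)$ let $v_\pm$ be the same vectors with $\beta$ in place of $\mu$. Then $Mo_\sigma=\lambda_\sigma v_\sigma$ and $Mv_\sigma=-\lambda_\sigma o_\sigma$, so
\begin{equation}
x(t)=\sum_{\sigma=\pm}c_\sigma(o_\sigma\cos\lambda_\sigma t+v_\sigma\sin\lambda_\sigma t),\qquad
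c_-=\cos\mu,\quad c_+=\sin\mu .
\end{equation}
In particular $x(\tau)=(-0.2461,\,0.5258,\,0,\,0.8142)$.

The element $K_{12}$ contributes $\xi(0,x_2,x_3,x_4)$ to $\rho$, since it equals $\xi[\mathrm{diag}(0,1,1,1),M]$. On sites $(2,4)$, the terms mixing $\lambda_+$ and $\lambda_-$ are proportional to $\cos\lambda_+\tau-\cos\lambda_-\tau=0$. What remains is
\begin{equation}
(\rho_2,\rho_4)=\sum_\sigma c_\sigma v_\sigma\sin(\lambda_\sigma\tau)\big(\tfrac\tau2S_\sigma+\xi\big),\qquad
S_\sigma=o_\sigma^TKo_\sigma+v_\sigma^TKv_\sigma .
\end{equation}
This is parallel to $(x_2,x_4)$ when $S_-=S_+$, that is, when
\begin{equation}
2\sin2\mu+2b\sin2\beta+(d'-h)\cos2\beta-e'\cos2\mu=4.4058+0.2104(d'-h)-0.8045e'=0 .
\label{c2}
\end{equation}
Since $S_-+S_+=d'+e'+h$, we then have $p_{11}=\tau(d'+e'+h)/4+\xi$.

The first row of $e^{Mt}$ is $(x_1,-x_2,x_3,-x_4)$. With $*$ denoting convolution on $[0,\tau]$, it follows that
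\begin{equation}
\rho_1=2x_1*x_3-2b\,x_2*x_4-d'x_2*x_2+e'x_3*x_3-h\,x_4*x_4 .
\end{equation}
At equal frequencies, $\cos*\cos$ and $\sin*\sin$ equal $(\lambda^{-1}\sin\lambda\tau\pm\tau\cos\lambda\tau)/2$. At the two different frequencies they equal $\mp\sin(\lambda_-\tau)/(\lambda_+-\lambda_-)$. The condition $\rho_1=p_{11}x_1(\tau)$ becomes
\begin{equation}
-0.4935-0.7100d'+0.1264e'-0.0736h=-0.2461\,p_{11}.
\label{c3}
\end{equation}

\emph{Solution.} Equation~(\ref{phase}) reduces to $h=e/2-1.4308$. Equation~(\ref{c2}) then gives $e=4.3335+0.2313d$, and Eqs.~(\ref{c1}) and (\ref{c3}) give $0.3436d=1.1183$. The unique solution is
\begin{equation}
(d,e,h,\xi)=(3.255,\ 5.086,\ 1.112,\ 1.767).
\end{equation}
Equation~(\ref{deh}) yields $(\delta_c,\delta_1,\delta_2)=(0.303,-2.674,1.756)$. These numbers are in units of $2g^2/\alpha$, which gives Eq.~(\ref{first}).

\emph{Calibration.} The exact error vectors have eleven components within the chains. We impose ten conditions on them. All seven components in chains $10$ and $11$ vanish, the two parallel components in chains $00$ and $01$ vanish, and the two perpendicular ones are opposite. There are ten unknowns $q$: the parameters $w,\tau,b,\epsilon d,\epsilon e,\epsilon h,\epsilon\xi$ and three independent phases $\epsilon p_{mn}$.

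Let $q_0$ be the solution found above. The conditions are continuous in $q$. Uniformly for $|q-q_0|\le\epsilon$, they have the form $\Phi(q)=\Lambda(q-q_0)+O(\epsilon^2)=0$, where $\Lambda$ is independent of $\epsilon$ and has two diagonal blocks. One block is the linear system just solved, which is invertible. The other contains the derivatives of $x_1,x_2$ in chain $10$ and $x_3$ in chain $11$ with respect to $(w,\tau,b)$. By Eqs.~(\ref{three}) and (\ref{four}) it is triangular, with diagonal $(-1,-1,0.60)$.

For small $\epsilon$, the map $q\mapsto q-\Lambda^{-1}\Phi(q)$ therefore sends the ball $|q-q_0|\le\epsilon$ into itself. Brouwer's theorem gives an exact solution with $q-q_0=O(\epsilon^2)$. At this solution, the contribution of the chains to Eq.~(\ref{Fbound}) is
\begin{equation}
\mathcal E_{\rm in}=2(0.1786\,\epsilon)^2[1+O(\epsilon)]=0.128\,\eta^2[1+O(\eta)].
\end{equation}

\section{Leakage out of the chains}

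For any operator $A$, let $A_\nu$ be the part that raises $H_0$ by $\nu$. In the dressed basis $V$ becomes $V_0+O(\epsilon)$ and $R$ becomes $R+\epsilon R'+O(\epsilon^2)$. Here $R'=[R,S]$, with $S=-\sum_{\nu\ne0}V_\nu/\nu$. Table~\ref{elements} lists the elements of $R'$ that are needed.

\begin{table}[h]
\caption{Magnitudes of elements of $R'$ in units of $g_{lc}$, with the gap $\nu$ in brackets. States are labeled by (qubit level, coupler level). The resonant element is already included in $K$.}
\label{elements}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $(0,0)\to(1,0)$ & $(1,0)\to(0,0)$ & $(1,0)\to(0,2)$ & $(1,0)\to(2,0)$ & $(1,1)\to(2,1)$\\ \hline
$Q_1$ & $1\ [-1]$ & $1\ [1]$ & resonant & $3\sqrt2/5\ [-5/3]$ & $12\sqrt2/5\ [-5/3]$\\
$Q_2$ & $1/2\ [-2]$ & $1/2\ [2]$ & $1/\sqrt2\ [1]$ & $3\sqrt2/8\ [-8/3]$ & $33\sqrt2/40\ [-8/3]$
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Switch-on.} On the flat part of the pulse $H$ is constant. The state splits into a part in the spectral subspace connected to its own eigenspace of $H_0$ and a transient of constant norm. Since $R_\nu|m0n\rangle=0$ for $\nu\ne0$, the transient is of second order. Its components have magnitudes $\epsilon^2|R'_\nu/\nu|$, together with $\sqrt2\epsilon^2$ on $|m2n\rangle$. Its norm is thus $\epsilon^2A_{mn}+O(\epsilon^3)$, with
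\begin{equation}
A_{mn}^2=2+\Big(\frac12+\frac{81}{625}m\Big)+\gamma\Big[\frac1{16}+\Big(\frac12+\frac{81}{2048}\Big)n\Big].
\end{equation}

\emph{Ramp.} For the rest of the state put $u=(\tau-t)/\epsilon$, so that $w(u)=\min(u/\pi,1)$, and let $\Theta(u)=\int_0^uw$. Define $\hat f(\nu)=\int_0^\infty f(u)e^{-i\nu u}du$. The oscillating term at the upper limit is dropped, which selects the solution without a transient. Let $\phi$ be the midpoint state within the chain, with the phase $\theta_{mn}/2$ removed. The Dyson series gives the midpoint component across a gap $\nu\ne0$ as
\begin{equation}
\epsilon\,\hat wR_\nu\phi+\epsilon^2\Big\{\hat wR'_\nu-i\,\widehat{uw}\,[V_0,R_\nu]+\widehat{\Theta w}\,[R_0,R_\nu]
+\sum_{\nu_1+\nu_2=\nu}J\,R_{\nu_1}R_{\nu_2}-\frac{\xi}{\nu}X_\nu\Big\}\phi+O(\epsilon^3).
\label{dyson}
\end{equation}
In the sum $\nu_1,\nu_2\ne0$, and $J=\int_0^\infty du\,w(u)e^{-i\nu_1u}\int_u^\infty du'\,w(u')e^{-i\nu_2u'}$.

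Only the imaginary part of Eq.~(\ref{dyson}) enters $\mathbf e_{mn}$. All the matrices are real. Integration by parts gives $\hat w=(e^{-i\pi\nu}-1)/(\pi\nu^2)$ and, for integer gaps,
\begin{equation}
\mathrm{Re}\,\widehat{uw}=\frac{(-1)^\nu}{\nu^2},\qquad
\mathrm{Im}\,\widehat{\Theta w}=-\frac{3(-1)^\nu}{\pi\nu^3},\qquad
\mathrm{Im}\,J=\frac{(-1)^\nu(\nu_2-\nu_1)}{\pi\nu_1\nu_2\nu^2}.
\end{equation}
The operator $R$ has only integer gaps, for which $\hat w$ is real. The term $\hat wR'_\nu$ contributes only for the noninteger gaps of Table~\ref{elements}.

After calibration, $\phi$ is exactly real in chains $10$ and $11$, so the first-order term contributes nothing there. In chains $00$ and $01$, the imaginary part of $\phi$ has size $0.1786\epsilon$. Through the first-order term it adds at most $0.1786\,|\cos\tau|\,(2\sqrt2/\pi)\epsilon^2<0.098\epsilon^2$ on $|02n\rangle$.

The state $|120\rangle$, which is degenerate with chain $01$, acquires an amplitude $O(\epsilon^2)$ from $|011\rangle$. The coupling contains one factor of $iR$ and two factors of $V$. This amplitude is therefore real at leading order and enters $\mathbf e_{01}$ only at order $\epsilon^3$.

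Inserting the midpoint states of Appendix A gives the magnitudes in Table~\ref{ramp}. Let $B_{mn}$ be the norm of each row. By the triangle inequality,
\begin{equation}
\mathcal E_{\rm out}\le\epsilon^4\sum_{mn}(A_{mn}+B_{mn})^2[1+O(\epsilon)]\le53\,\epsilon^4[1+O(\epsilon)].
\end{equation}
With $\epsilon^4=4\eta^4$, this completes the derivation of Eq.~(\ref{main}).

\begin{table}[h]
\caption{Imaginary components of Eq.~(\ref{dyson}) in units of $\epsilon^2$, grouped by origin. The norm of the $J$ and $R'$ terms is listed as ``rest.'' The last two columns are rounded up.}
\label{ramp}
\begin{ruledtabular}
\begin{tabular}{cllccc}
Input & $[V_0,R_\nu]$ & $[R_0,R_\nu]$ and first order & Rest & $A_{mn}$ & $B_{mn}$\\ \hline
00 & $|110\rangle$: 1.125 & $|020\rangle$: $\le0.916$ & 0.035 & 1.60 & 1.46\\
01 & $|111\rangle$: 1.125, $|030\rangle$: 1.852 & $|021\rangle$: $\le0.916$ & 0.049 & 1.75 & 2.36\\
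10 & $|120\rangle$: 1.414, $|021\rangle$: 0.713 & $|000\rangle$: 1.350 & 0.007 & 1.64 & 2.09\\
11 & $|130\rangle$: 1.224, $|011\rangle$: 1.152, $|110\rangle$ and $|031\rangle$: 0.353 & $|121\rangle$: 0.332 & 0.135 & 1.79 & 1.79
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Speed limit of dispersive gates}

Put $y=\chi_1(n_1-\frac12)+\chi_2(n_2-\frac12)$. Up to single-qubit Z rotations and a redefinition of $H_c$, Eq.~(\ref{disp}) reads $y(|1\rangle\langle1|-\frac12)+H_c(t)$. Let $f(y)$ be the amplitude for the coupler to return to $|0\rangle$. This function is entire, and $|f(y)|\le e^{\tau|\mathrm{Im}\,y|}$ with $\tau=t_g/2$.

The four inputs correspond to $y=\pm p$ and $y=\pm q$, where $p>q\ge0$ and $p^2-q^2=|\chi_1\chi_2|$. A CZ gate requires $|f|=1$ at these points and $f(p)f(-p)=-f(q)f(-q)$. We fix the global phase so that $f(q)f(-q)=1$.

For real $y$ define $v(y)=[f(y)-f(-y)^*]/2$. Then $|v|\le1$, $v(q)=0$ and $|v(p)|=1$. The real part of $v$ is odd and its imaginary part is even. Hence
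\begin{equation}
G(y)=\mathrm{Im}\,v(p)\,\mathrm{Im}\,v(y)+\frac py\,\mathrm{Re}\,v(p)\,\mathrm{Re}\,v(y)
\end{equation}
extends to a real, even, entire function of exponential type at most $\tau$. It satisfies $G(p)=1$, and $|G(y)|\le1$ for $y\ge p$ by the Cauchy-Schwarz inequality. It also satisfies $G(q)=0$. For $q=0$ this holds because $f(0)=\pm1$ is an extremum of $\mathrm{Re}\,f$, so that $\mathrm{Re}\,v'(0)=0$.

The maximum of $|G|$ on $[q,\infty)$ is thus attained at some $y_0\in(q,p]$. Set
\begin{equation}
\kappa^2=\tfrac43(y_0^2-q^2),\qquad P(s)=\frac{G(y)}{G(y_0)},\qquad y^2=q^2+\kappa^2\big(s^2-\tfrac14\big).
\end{equation}
The function $P$ is even and entire, has type at most $\tau\kappa$, and is bounded on the real axis. Moreover $P(\frac12)=0$, $P(1)=1$, $P'(1)=0$, and $|P(s)|\le1$ for $s\ge\frac12$.

Suppose that $\tau\kappa<\pi$. Then $|P(s)|\le Ce^{\tau\kappa|\mathrm{Im}\,s|}$ for some constant $C$ \cite{Boas}. The odd function
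\begin{equation}
\frac{\pi s^2P(s)}{(s^2-\frac14)(s^2-1)\sin\pi s}
\end{equation}
is therefore $O(|s|^{-2})$ on large squares through the half-integers, and its residues on the positive axis sum to zero. There is no pole at $0$ or $\frac12$, and the double pole at $1$ has residue $7/9$. Thus
\begin{equation}
\frac79+\sum_{k\ge2}(-1)^kP(k)\,r_k=0,\qquad r_k=\frac{4/3}{k^2-1}-\frac{1/3}{k^2-\frac14}>0 .
\end{equation}
The series $\sum_{k\ge2}r_k$ telescopes to $1-\frac29=\frac79$. This forces $P(k)=(-1)^{k+1}$ for every $k\ge2$. These points are extrema of $P$, so $P'$ vanishes at all integers.

By Carlson's theorem \cite{Boas}, an entire function of exponential type below $\pi$ that vanishes at the integers is zero. So $P$ is constant, which contradicts $P(\frac12)\ne P(1)$. We conclude that $\tau\kappa\ge\pi$, and
\begin{equation}
t_g\ge\frac{2\pi}{\kappa}\ge\frac{\sqrt3\,\pi}{\sqrt{p^2-q^2}},
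\end{equation}
which is Eq.~(\ref{limit}).

For $|\chi_1|=|\chi_2|=p$, the sequence of Ref.~\cite{KGB} attains equality. Rotate the coupler instantaneously to the $x$ axis, drive the central line about that axis with Rabi frequency $p/\sqrt3$ for a time $\sqrt3\pi/p$, and rotate back. This gives $f(0)=-i$ and $f(\pm p)=-1$.

\section{Compensation of parameter mismatch}

In the limit $\epsilon\to0$, mismatches of order $g$ only change the detunings and couplings of the chains, and chains $00$ and $01$ remain identical. Consider the map from the complex pulse envelope to the final states of the three distinct chains, which lie in $S^3\times S^5\times S^7$. We show that its differential at the pulse of Sec.~III is surjective. The implicit function theorem then restores the exact gate for all sufficiently small mismatches. The off-resonant terms change the resulting amplitudes by $O(\epsilon)$, so $1-F=O(\eta^2)$.

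Choose phases such that each chain Hamiltonian is real and tridiagonal during the first half of the pulse. The eigenvalues $\lambda_j$ are $\{\pm1\}$, $\{0,\pm\sqrt2\}$ and $\{\pm\lambda_-,\pm\lambda_+\}$. The initial state has weights $\pi_j>0$ on the eigenvectors, and opposite eigenvalues have equal weights.

Suppose the differential is not surjective. Then there are solutions $\varphi(t)$ of the chain equations, not all zero, with $\mathrm{Re}\langle\varphi|\psi\rangle=0$ in each chain and $\sum_{\rm chains}(\varphi_2^*\psi_1-\varphi_1\psi_2^*)=0$ for $0<t<\tau$. Write the eigencomponents of $\varphi$ as $z(\lambda_j)$ times those of $\psi$. The last condition becomes
\begin{equation}
\sum_{\rm chains}\sum_{j,k}\pi_j\pi_k\lambda_k\,[z(\lambda_k)^*-z(\lambda_j)]\,e^{-i(\lambda_j-\lambda_k)t}=0,
\end{equation}
and the coefficient of each frequency must vanish.

The frequencies $\pm\sqrt2$ occur only in the three-site chain and give $z(\pm\sqrt2)=z(0)^*$. The frequencies $2\lambda_\pm$ and $\lambda_+-\lambda_-$ occur only in the four-site chain. They give $z(\lambda_+)=z(-\lambda_-)=z(-\lambda_+)^*=z(\lambda_-)^*$. The shared frequencies $\pm2\sqrt2$ then give
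\begin{equation}
\pm\sqrt2\,\pi_{\sqrt2}^2\,\mathrm{Im}\,z(0)+(\lambda_+-\lambda_-)\,\pi_{\lambda_+}\pi_{\lambda_-}\,\mathrm{Im}\,z(\lambda_+)=0 .
\end{equation}
Both imaginary parts vanish. Hence $z$ is a real constant in each of these two chains, and they drop out of the sum.

In the two-site chain, the frequency $2$ gives $z(-1)=z(1)^*$, and the frequency $0$ gives $\mathrm{Im}\,z(1)=0$. In every chain $\varphi$ is therefore a real multiple of $\psi$. The condition $\mathrm{Re}\langle\varphi|\psi\rangle=0$ forces $\varphi=0$, a contradiction.

\end{document}
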